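\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\us}{\underline{s}}
\begin{document}

\title{Optimal Liability with Information Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which liability rule is best when a firm has a private view of its product's risk, can test the product, and cannot pay for all the harm that it may cause? We study this question in the model of Poggi and Strulovici (2020), where penalties are capped and are levied only after damage. We show that (i) when harm is the only externality and types have a log-concave density, every optimal mechanism is a {\em sliding scale}, whose penalty starts at the cap and then falls strictly with due diligence, (ii) as testing becomes cheap, a closed-form rule, full damages less a rebate proportional to the likelihood ratio of the firm's evidence, is optimal to first order, and the cap has no first-order effect on optimal welfare, and (iii) when harm is the only externality, this rule comes within a second-order term of the first best for any repeatable testing technology, even one that the regulator does not know.
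\end{abstract}

\section{Introduction}

In 1982, the asbestos producer Johns-Manville sought bankruptcy protection from a growing mass of injury claims. The case had two features that recur in mass torts. The harm exceeded what could be collected from the firm, and the litigation turned on what the firm had known and what it had done to find out.

Poggi and Strulovici (2020), henceforth PS, built a model with both features. A firm with a private prior runs a sequential test (Wald, 1945) and then launches or abandons a product. Its penalty is capped, is due only after damage, and may depend on the evidence available at launch. PS show that a menu of contracts can be replaced by a single tariff, that pessimistic firms gather more evidence, and that many profiles of launch thresholds can be implemented. They do not determine which rule the regulator should choose. That is the subject of this paper.

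The difficulty is that the regulator cannot make a firm give up. A discount that buys more evidence from one type also makes launching more attractive to more pessimistic types, who then persist with projects that they should drop. Information rents therefore destroy surplus even though transfers are socially neutral. Moreover, welfare is not concave in these rents.

Our first main result characterizes the optimal mechanism when harm is the only externality and types have a log-concave density. The penalty equals the cap up to some level of due diligence, decreases strictly up to a top standard, and is constant thereafter. {\em Strict liability}, by which we mean always charging the cap, is never optimal, provided that some firms test under it. Still, every firm that tests launches at a higher risk than the regulator would like. We give the equations that govern the optimal scale.

Our second main result solves the problem in closed form when testing is cheap, for any density and any social benefit from the product. The rule that is optimal to first order is
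\[
\text{penalty}=\min\big\{\text{cap},\ \text{net external harm}-C\times\text{likelihood ratio in favor of safety}\big\}
\]
for a constant $C$. The resulting welfare does not depend on the cap to first order. Neither strict liability nor any negligence rule with a fixed number of standards does as well.

Our third main result shows that this rule does not rely on Brownian learning. The firm's technology and costs may be arbitrary and private, as long as tests can be repeated. When harm is the only externality, the welfare loss is at most quadratic in the first-best cost of uncertainty.

Shavell (1986) identified the problem of injurers who cannot pay, and Shavell (1992) studied how liability affects incentives to learn about risk. Ganuza and G\'omez (2008) derived optimal negligence standards under limited liability in the standard model of precaution. Henry, Loseto and Ottaviani (2022) compare liability with approval and withdrawal regulation in a Brownian model. McClellan (2022) designs approval rules, and Koh and Sanguanmoo (2024) study worst-case regulation of a firm that learns. Our rebate is related to two earlier ideas. Bates et al.\ (2022) and Chugg, Ghosh and Ramdas (2026) use e-values, of which likelihood ratios are the leading example, to bound what an agent with a bad product can earn. Clark and Reggiani (2021) use the fact that transfers depending only on the state do not distort learning. Here the likelihood ratio serves to imitate such a transfer when only damage is contractible.

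Our results have limits. The exact characterization does not establish uniqueness or rule out pooling. Like PS, we optimize over deterministic mechanisms that induce threshold strategies, we take the evidence to be verifiable, and we allow negative penalties. When testing is cheap, the rebate does make the penalty negative. The problem in which such rewards are forbidden remains open.

\section{Model}

The model is that of PS. A product is either safe ($y=0$) or dangerous ($y=1$). Events unfold as follows:
\begin{itemize}
\item[] 1. The firm privately learns $\theta=\Pr(y=1)$.
\item[] 2. It tests the product until a time $\tau$ of its choice, at flow cost $c$.
\item[] 3. It launches ($d=1$) or abandons ($d=0$).
\item[] 4. If it launches a dangerous product, harm $L$ occurs and the firm pays a penalty $\psi\le l$, which may be negative.
\end{itemize}

{\bf Information structure:} While testing, the firm observes $X_t=(2y-1)t+\sigma B_t$, where $B$ is a standard Brownian motion. The log-likelihood ratio in favor of danger is $Z_t=2X_t/\sigma^2$. The prior odds are $r=\theta/(1-\theta)$ and the posterior odds are $q_t=re^{Z_t}$. After damage, the regulator observes $x=-Z_\tau$, which we call {\em due diligence}.\footnote{PS index penalties by $X_\tau$, so a tariff that decreases in our $x$ increases in their variable.} Strategies have finite expected duration in both states.

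We call $s=\ln r$ the firm's type. Types have a continuous, positive density $f$ on a compact interval $S=[\us,\bar s]$.

{\bf Payoffs:} The firm receives $d(\pi-y\psi)-c\tau$ and the regulator receives $d(\beta-yL)-c\tau$, with $\pi,\beta>0$. Harm is the only externality when $\beta=\pi$.

\begin{assumption}
$\pi<l<L$ and $l/\pi<L/\beta$.
\end{assumption}
The second condition is that of PS. The inequality $l>\pi$ excludes the case in which no penalty could ever make the firm abandon.

We divide each type's expected payoffs by $1-\theta$, and accordingly weight types by $p(s)=(1-\theta)f(s)$. A strategy worth $G$ if $y=0$ and $H$ if $y=1$ is then worth $G+rH$. Launching at odds $q$ with penalty $h$ is worth
\[u_h(q)=\pi-(h-\pi)q.\]
The cost of information is $\kappa=c\sigma^2/2$. Until Section~\ref{sec:rebate} we measure money in units of $\kappa$, so that $\kappa=1$.

{\bf Mechanisms:} A {\em tariff} maps due diligence to a penalty $\psi(x)\le l$. A mechanism assigns a tariff and a strategy to each type. It is {\em admissible} if no type gains by changing its report, its strategy, or both, and if each assigned strategy is a threshold strategy: launch when $Z$ falls to $-x$ and abandon when it rises to $z$. A type {\em tests} if $x,z>0$. Otherwise it decides at once. A mechanism is {\em optimal} if it maximizes expected welfare among admissible mechanisms.

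\section{Preliminary Analysis: Symmetric Information}

For thresholds $(x,z)$ we use the following notation throughout:
\[
n=re^{-x},\quad m=re^{z},\quad w=x+z,\quad k=e^{-w},\quad \omega=1-e^{-z},\quad a=\frac{m-r}{m-n}=\frac{\omega}{1-k}.
\]
Thus $n$ and $m$ are the odds at launch and at abandonment, $w$ is the width of the test, and $a$ is the probability that a safe product is launched. Let $\rho(t)=e^t-1-t$ and
\[D(q,m)=\rho(\ln(q/m))+q\,\rho(\ln(m/q)).\]
As a function of $q$, $D$ equals $(q-1)\ln q$ plus an affine term. It is nonnegative and vanishes only at $q=m$. Also, $D_m=(1+m)(m-q)/m^2$.

The next lemma is a form of the known representation of sampling costs by the distribution of posteriors (Morris and Strack, 2019). We write $\E_y$ for expectation in state $y$.

\begin{lemma}\label{lem:account}
Let $g=d\,u_\psi(q_\tau)$ be the terminal payoff of a strategy. For every $m>0$, the strategy is worth $D(r,m)+\E_0[g-D(q_\tau,m)]$.
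\end{lemma}
\begin{proof}
Wald's identity gives $c\E_0\tau=-\E_0Z_\tau$ and $c\E_1\tau=\E_1Z_\tau$. Moreover, $\E_0[q_\tau\xi]=r\E_1[\xi]$ for any $\xi$ known at time $\tau$. Hence $\E_0D(q_\tau,m)=D(r,m)+c\E_0\tau+rc\E_1\tau$, while the strategy is worth $\E_0g-c\E_0\tau-rc\E_1\tau$.
\end{proof}

In particular, a threshold strategy with penalty $h$ at launch is worth
\begin{equation}\label{eq:threshold}
D(r,m)+a\,[u_h(n)-D(n,m)].
\end{equation}
A strategy is optimal if, for some $m$, the function $D(\cdot,m)$ dominates all terminal payoffs and equals them where the strategy stops.

{\bf Flat Tariffs:} Under a constant penalty $h>\pi$, the firm launches at odds $n_h$ and abandons at odds $m_h$, where $D(\cdot,m_h)$ is tangent to $u_h$ at $n_h$. With $A(q)=q+\ln q$, tangency reads
\begin{equation}\label{eq:flat}
A(m)-A(n)=m-n+w=\pi,\qquad \frac1n-\frac1m+w=h-\pi .
\end{equation}
The first equation defines an increasing function $n=n^\flat(m)$. Along it, $dh/dA(m)=1/m-1/n<0$, so $m_h$ and $n_h$ decrease in $h$. Tangency also gives $D(\cdot,m_h)-u_h=D(\cdot,n_h)$. Strict liability is the case $h=l$.

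{\bf First Best:} The regulator's preferred odds $n^*,m^*$, with width $w^*$, solve \eqref{eq:flat} with $(\beta,L)$ in place of $(\pi,h)$. If $\beta=\pi$, then $n^*<n_l$ and $m^*<m_l$. Under strict liability, the firm launches too early and gives up too late.

\section{Incentive Compatibility}

Define
\begin{equation}\label{eq:v}
\gamma(w)=\frac{\pi-\rho(-w)}{1-k},\qquad v=1+m-\gamma(w)=\frac{A(m)-A(n)-\pi}{1-k}.
\end{equation}
The function $\gamma$ has derivative $-k(\pi+\rho(w))/(1-k)^2<0$ and a unique zero, $w_\pi$. The sign of $v$ is that of $n^\flat(m)-n$.

Let $U(s)\ge0$ be the firm's value in an admissible mechanism. Define $z(s)\ge 0$ by $U(s)=D(r,re^{z(s)})$. We will see that this is the actual abandonment threshold of every type that tests. A type that launches at once has $x(s)=0$. Let $s_2$ be the first type with $U=0$, or $\bar s$ if there is none.

\begin{definition}
A {\em path} is a pair $(x,z)$ on an interval $[s',s_2]\subset S$ such that:
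\begin{itemize}
\item[(i)] $x\geq 0$ is nondecreasing, bounded, and positive somewhere before $s_2$;
\item[(ii)] $z$ is continuous, is positive and locally Lipschitz before $s_2$, and satisfies $z(s_2)=0$ unless $s_2=\bar s$;
\item[(iii)] $m\ge m_l$ wherever $x>0$, and almost everywhere
\begin{equation}\label{eq:ode}
z'=\Phi(s,x,z):=-\frac{\gamma(x+z)}{1+m},\qquad\text{or equivalently}\qquad \frac{d}{ds}A(m)=v .
\end{equation}
\end{itemize}
\end{definition}

We write $s_0=\inf\{s:x(s)>0\}$ and $\bar x=x(s_2-)$, and adopt the conventions $x(s_0-)=0$, $x(s_2)=x(s_2+)=\bar x$, and $z=0$ above $s_2$. Two facts follow from \eqref{eq:v} and \eqref{eq:ode}.
\begin{itemize}
\item[(P1)] Once $w\ge w_\pi$, this remains true and $z$ is nondecreasing. Hence $\gamma>0$ before any type with $v\le0$, and also before $s_2$ if $z(s_2)=0$.
\item[(P2)] On a {\em pool}, that is, an interval where $x$ is constant, $\frac{d}{ds}[A(m)-A(n)]=v-1-n$. Hence $v$ can only cross zero downward there.
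\end{itemize}

Given a path, let $\Psi(s,x)$ be the penalty at which type $s$ would obtain exactly $U(s)$ by aiming for due diligence $x$. It solves $u_\Psi(n)=D(n,m(s))$ with $n=re^{-x}$. With $n$, $k$ and $v$ evaluated at $(x,z(s))$, differentiation gives, for $s<s_2$,
\begin{equation}\label{eq:Psi}
\Psi_x=-\frac{1-k}{n}\,v,\qquad \Psi_s=\frac{1-k}{n}\big[\gamma(x(s)+z(s))-\gamma(x+z(s))\big].
\end{equation}
For $s>s_2$, the first formula still holds and $\Psi_s=-(\pi-\rho(-x))/n$.

\begin{proposition}\label{pro:IC}
(i) In an admissible mechanism in which some type below $s_2$ tests, $(x,z)$ is a path on $[\us,s_2]$.

(ii) Every path, completed by immediate launch below $s_0$ and immediate abandonment above $s_2$, is implemented by the tariff that equals $l$ for $x<0$ and
\begin{equation}\label{eq:tariff}
\psi(x)=\max_{s\in[s_0,\bar s]}\Psi(s,x)\qquad\text{for }x\ge0 .
\end{equation}
Any $s\in[s_0,s_2]$ with $x(s-)\le x\le x(s+)$ attains this maximum.
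\end{proposition}
\begin{proof}
(i) The derivative of \eqref{eq:threshold} in $m$ is $a_m[u_h(n)-D(n,m)]$, and $a_m>0$. A type that tests therefore has $u_h(n)=D(n,m)$ and $U=D(r,m)$. It also has $m\ge m_l$. Otherwise, instead of abandoning, it could earn a positive amount by following the strict-liability strategy.

The firm's value is a maximum of affine functions of $r$, so $U$ is Lipschitz and $U'=U-G$ almost everywhere. Here $G=z+a(\pi-w)=\rho(-z)+\omega\gamma(w)$ is the payoff in the safe state. Differentiating $U=\rho(-z)+r\rho(z)$ gives \eqref{eq:ode}.

Monotonicity follows from the single-crossing argument of PS. Suppose that $s<\tilde s$ and $x(s)>x(\tilde s)$, and let $h$ and $\tilde h$ be the penalties of these two types. By \eqref{eq:threshold}, incentive compatibility requires that each type's launch payoff at the other's threshold and penalty lie below its own function $D(\cdot,m)$. Consider the continuation of the strategy of $s$ from the point $Z=-x(\tilde s)$. At current odds $q$, it is worth $G_0+qH_0$ with $G_0<\pi$. At the odds of type $s$, this equals $D(q,m(s))\ge u_{\tilde h}(q)$. At the higher odds $\tilde q$ of type $\tilde s$, it therefore strictly exceeds $u_{\tilde h}(\tilde q)=D(\tilde q,m(\tilde s))$. This contradicts Lemma~\ref{lem:account}. Finally, $x$ is bounded: by (P1) if $z(s_2)=0$, and by the threshold of type $\bar s$ otherwise.

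(ii) For $s\ge s_0$ we have $m(s)\ge m_l$. Hence $D(\cdot,m(s))\ge u_l$ and $\Psi(s,\cdot)\le l$. By \eqref{eq:Psi}, $\Psi_s$ has the sign of $x-x(s)$ below $s_2$. If there are types above $s_2$, then $\bar x\le w_\pi$ by (P1), so $\Psi_s\le0$ for these types when $0\le x\le\bar x$. This proves the claim about maximizers.

For each $s\ge s_0$, the function $D(\cdot,m(s))$ thus dominates all terminal payoffs, with equality where the assigned strategy stops. This strategy is optimal by Lemma~\ref{lem:account}. Since $\psi(0)=\Psi(s_0,0)$, immediate launch is also optimal for $s_0$. It gives the largest possible $G$, namely $\pi$, so it is optimal for all lower types.
\end{proof}

Equation \eqref{eq:ode} is the price of due diligence. Asking one type for more evidence raises $v$, and so delays abandonment by the types above it.

\section{Optimal Liability}\label{sec:optimal}

In this section, $\beta=\pi$. Define
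\[
j(w)=\frac{L-\pi+\rho(w)}{e^w-1},\qquad N(w)=\frac{L-\pi-\rho(-w)}{\pi+\rho(w)},\qquad R=mj-\gamma,\qquad P=mN-1 .
\]
One checks that $j'=N\gamma'$ and $(1-k)R=D(n,m)-u_L(n)$. By \eqref{eq:threshold}, the welfare $W(s,x,z)$ generated by type $s$ satisfies
\begin{equation}\label{eq:W}
W=D(r,m)-\omega R,\qquad W_x=-\omega\gamma'P,\qquad W_z=-(1-a)R .
\end{equation}
Thus $P$ measures the gain from more due diligence, and $R$ the loss from later abandonment. Both vanish at $(m^*,w^*)$. We use four facts, in which $m>m^*$.
\begin{itemize}
\item[(F1)] $N$ decreases strictly until it reaches zero, and is negative afterward. So if $P(m,w_0)>-1$, then $P(m,w)-P(m,w_0)$ has the sign of $w_0-w$.
\item[(F2)] $R>0$, because $D(\cdot,m)>u_L$. If $v\le0$, then $\gamma(w)>1+m^*=\gamma(w^*)$, so $w<w^*$ and $P>0$.
\item[(F3)] The identity $j=N(k\gamma+1-k)+1-k$ gives
\[\gamma P-R=m(\gamma N-j)=(1-k)[mP-(1+P)v].\]
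On $(0,w_\pi]$ this has the sign of $w^*-w$. Indeed, $\gamma N-j$ vanishes at $w^*$, has derivative $\gamma N'$, and is negative when $N\le0$.
\item[(F4)] $P>0$ implies $n>n^*$. Indeed, $(\pi+\rho(w))P=-u_L(m)-D(m,n)$, and $n\le n^*$ gives $D(m,n)\ge D(m,n^*)\ge-u_L(m)$.
\end{itemize}

Along a path, for $s\in[s_0,s_2]$, let
\begin{gather*}
\lambda(s)=\int_s^{s_2}p\,(1-a)R\,\exp\Big(\int_s^t\Phi_z\Big)\,dt,\\
Y=p\,\omega(1+m)P-\lambda,\qquad I(s)=\int_s^{s_2}\Phi_xY\,dt .
\end{gather*}
The function $\lambda$, which is positive before $s_2$, is the social cost of raising $z(s)$, including its effect on all higher types. Since $\Phi_x>0$, the sign of $Y$ tells whether more due diligence from type $s$ is worth this cost. A {\em point of increase} is a type that has no neighborhood on which $x$ is constant.

\begin{theorem}\label{thm:main}
Suppose that $\beta=\pi$, that $f$ is log-concave and continuously differentiable, and that some types test under strict liability: $\us<\ln m_l$ and $\bar s>\ln n_l$. An optimal mechanism exists. Up to a null set of types, every optimal mechanism is a completed path with a cutoff $s_1\in[s_0,s_2)$ such that:
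\begin{itemize}
\item[(i)] $m=m_l$ on $[s_0,s_1]$, so that types in $(s_0,s_1)$ behave as under strict liability, and $m$ is strictly increasing on $[s_1,s_2]$.
\item[(ii)] On $(s_0,s_2)$, due diligence is continuous and $n>n^*$.
\item[(iii)] Let $x_1=\max\{0,s_1-\ln n_l\}$. Then $x_1<\bar x$, and the mechanism is implemented by a tariff that equals $l$ below $x_1$, is continuous and strictly decreasing on $[x_1,\bar x]$, and is constant above $\bar x$.
\item[(iv)] $I\le0$, with equality at $s_1$ and at every point of increase in $(s_1,s_2)$. At these points of increase,
\begin{equation}\label{eq:formula}
p\,\omega\,(1+m)\,P=\lambda .
\end{equation}
If $s_1>s_0$, then $v(s_1)=0$. If $s_1=s_0>\us$, then $(1+m)\,p\,(W-u_L(r))=\lambda v$ at $s_0+$.
\item[(v)] If $s_2<\bar s$, then $\bar x\ge w^*$, with equality unless the highest types that test are pooled.
\end{itemize}
\end{theorem}

Since $s_1<s_2$, strict liability is never optimal. Away from pools, \eqref{eq:ode} and \eqref{eq:formula} form a two-dimensional boundary value problem, and \eqref{eq:tariff} recovers the tariff. The conditions on $I$ are ironing conditions in the sense of Mussa and Rosen (1978). Part (v) says that, absent pooling, the top standard is the largest amount of evidence that any firm collects in the first best, whatever the cap and the density.

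The shape of the tariff requires global comparisons between paths. We make them with Hilbert's invariant integral (Gelfand and Fomin, 1963).

View a path as a curve in the $(s,A)$ plane, where $A=A(m)$. Its slope is $v$. A {\em field} assigns a width $\hat w$, and hence a slope $\hat v$, to each point of a region in which $r<m$. Our fields are either smooth or absolutely continuous functions of $A$ alone. The formulas in \eqref{eq:W} remain valid when $\hat w<z$, that is, when $x<0$.

\begin{lemma}\label{lem:field}
Consider a field on which $P\ge0$, and the differential form
\[\Omega=p\,(W-\omega P\hat v)\,ds+p\,\omega P\,dA,\]
with $W$ and $P$ evaluated at $\hat w$. Welfare along any curve in the region is at most $\int\Omega$, with equality if the curve follows the field. For two ordered curves with the same endpoints,
\[\int_{\rm lower}\Omega-\int_{\rm upper}\Omega=\iint_{\rm between}p\,\omega\,\cE\,ds\,dA,\]
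where, with $\dot w$ denoting the derivative of $\hat w$ along the field,
\begin{equation}\label{eq:E}
\cE=P_w\dot w+P\Big[1+\frac{p'}{p}-\frac{m}{1+m}\,\frac{1-a}{a}\Big]+\frac{(1+P)\hat v}{(1+m)a}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\cL(s,A,v)=pW$. Then $\cL_v=p\,\omega P$. Since $w$ increases with $v$, (F1) shows that $\cL(s,A,\cdot)$ lies below its tangent at $\hat v$. This is the first claim.

By Green's theorem, the second claim holds with $p\,\omega\,\cE=\frac{d}{ds}\cL_v-\cL_A$, where the derivative is taken along the field. Direct computation gives
\begin{align*}
\frac{1+m}{p\,\omega}\,\cL_A&=\hat v-\frac R\omega-mP,\\
\frac{1+m}{p\,\omega}\,\frac{d}{ds}\cL_v&=(1+m)\Big(\frac{p'}{p}P+P_w\dot w\Big)-\frac{1-\omega}{\omega}\gamma P+(1+P)\hat v .
\end{align*}
Subtracting and using (F3) yields \eqref{eq:E}.
\end{proof}

The {\em flat field} has $\hat v=0$, and its curves correspond to flat tariffs. On it, $P>0$ by (F2), and
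\[
\cE=P\Big[1+\frac{p'(s)}{p(s)}-T(s,m)\Big],\qquad T(s,m)=\frac{r-n^\flat(m)}{(1+m)(1-r/m)} .
\]
Where $T$ is positive, it increases strictly in $s$ and decreases in $m$. The ratio $p'/p$ is nonincreasing, because $f$ and $1-\theta=1/(1+e^s)$ are log-concave.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1: Existence.} The value $U$ is at least the strict-liability value, so $U(s)=0$ implies $r\ge m_l>m^*$. Immediate abandonment is therefore the unique first best for types above $s_2$. A mechanism in which no type below $s_2$ tests is strictly worse than strict liability. By Proposition~\ref{pro:IC}, it suffices to maximize over paths on $[\us,s_2]$.

Choose $x_{\max}>w_\pi$ such that $N(x_{\max})<0$. Truncating $x$ at $x_{\max}$ lowers $z$ from the point of truncation on, but leaves it nondecreasing there. The result is a path, and it is weakly better by \eqref{eq:W}.

When $x\le x_{\max}$ and $z\ge1$, the slope $|\Phi|$ is uniformly bounded. So there is a constant $K$ such that any solution starting at or above $K$ keeps $z\geq 1$ and $m>m_l$ on all of $S$. If $z(\us)>K$, lowering it to $K$ is feasible and weakly better.

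We may thus take a maximizing sequence in which $x$ and $z$ are uniformly bounded. The functions $z^2$ are then uniformly Lipschitz, since $\gamma(w)=O(1/w)$ near zero. Along a subsequence, $z$ converges uniformly and, by Helly's theorem, $x$ converges pointwise.

Stop the limit at the first zero of $z$, if there is one. At this zero $r\ge m_l$, because the bound on $U$ passes to the limit. Before it, \eqref{eq:ode} and the constraint $m\ge m_l$ pass to the limit, and $W$ converges. After it, $W\le0$ along the sequence. By Fatou's lemma, the stopped limit attains the supremum. It is at least as good as strict liability, so it has types that test and is a path.

{\bf Step 2: The highest types.} Fix an optimal path. Perturb $x$ by $\varepsilon\xi$, with $\xi$ bounded, and perturb $z(s_0)$ by $\varepsilon\zeta$. If necessary, prolong the path with $x$ constant until $z=0$ or $s=\bar s$. Linearizing \eqref{eq:ode} and using \eqref{eq:W}, the derivative of welfare at $\varepsilon=0+$ is
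\begin{equation}\label{eq:variation}
\int_{s_0}^{s_2}\Phi_xY\xi\,ds-\lambda(s_0)\,\zeta .
\end{equation}
The motion of the endpoint contributes only $o(\varepsilon)$, because $W=0$ when $z=0$. This is clear if $z(s_2)>0$, or if $z$ reaches zero with nonzero slope. In the remaining case, $z(s_2)=0$ and $\bar x=w_\pi$, we use \eqref{eq:variation} only for $\xi,\zeta\le0$. The endpoint then moves left by $o(1)$, and $z=O(\varepsilon)$ on the interval that is lost.

If $z(s_2)>0$, then $Y(s_2-)$ has the sign of $P$. If $z(s_2)=0$, then \eqref{eq:ode} gives
\begin{equation}\label{eq:top}
Y(s)=p\,(\gamma P-R)\big|_{s_2-}\,(s_2-s)+o(s_2-s).
\end{equation}
Suppose that $v(s_2-)\le0$. Then $\gamma>0$ at $s_2-$, and $Y>0$ near $s_2$ by (F2) and (F3). Raising $x$ on a short terminal interval is feasible and raises welfare. Hence $v(s_2-)>0$, and so $m(s_2)>m_l$.

If $m>m_l$ on all of $[s_0,s_2]$, then $\zeta<0$ is feasible and raises welfare. So there is a last type $s_1\in[s_0,s_2)$ with $m(s_1)=m_l$.

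{\bf Step 3: Ironing.} For $0\le\alpha<\alpha'\le\bar x$, the perturbation $\xi=-(\min\{x,\alpha'\}-\alpha)^+$ preserves monotonicity. Let $\varsigma(t)=\inf\{s:x(s)>t\}$. The perturbation is feasible if $\varsigma(\alpha)>s_1$, or if $\varsigma(\alpha)=s_1$ and $v(s_1+)>0$. Then \eqref{eq:variation} gives $\int_\alpha^{\alpha'}I(\varsigma(t))\,dt\ge0$. By continuity, $I\ge0$ at every point of increase in $(s_1,s_2)$.

We also have $I(s_1)\ge0$. This is immediate if points of increase accumulate at $s_1$ from the right. Otherwise, a pool begins at $s_1$, and $v(s_1+)>0$ by (P2). Then $x$ jumps at $s_1$, either because $s_1=s_0$ or because $v(s_1-)\le0$. We take $\alpha$ and $\alpha'$ inside the jump.

We can now exclude the case $z(s_2)=0$, $\bar x=w_\pi$. In that case \eqref{eq:top} gives $I<0$ near $s_2$, so $x=w_\pi$ near $s_2$, contrary to (P1).

Raising $x$ on a terminal interval is always feasible, so $I\le0$ on $[s_0,s_2]$. Thus $I$ attains its maximum, zero, at $s_1$ and at each point of increase in $(s_1,s_2)$. At any such point $s$, we get $Y(s+)\ge0$, and hence
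\begin{equation}\label{eq:Ppos}
P(m(s),w(s+))>0 .
\end{equation}
If $s>s_0$, we also get $Y(s-)\le0$. By (F1), $x$ cannot jump at $s$, and $Y(s)=0$. This proves \eqref{eq:formula}. It also shows that $x$ is continuous at $s_1$ when $s_1>s_0$, and then $v(s_1)=0$ because $s_1$ minimizes $m$. Part (v) follows from \eqref{eq:top} and (F3).

{\bf Step 4: Local minima of $m$.} Let $s_3\in(s_0,s_2)$ be a local minimum of $m$ at which $x$ is continuous, and let $m_3=m(s_3)$. Then $v(s_3)=0$ and $T(s_3,m_3)>0$. We claim that
\begin{equation}\label{eq:valley}
1+p'(s_3)/p(s_3)\ge T(s_3,m_3).
\end{equation}
Suppose not. For small $\varepsilon>0$, the field with slope $-2\varepsilon(s-s_3)$ has $P>0$ and $\cE<0$ near $(s_3,A(m_3))$. For small $\delta$, consider its curve
\[b(s)=A(m_3)+\varepsilon\big(\delta^2-(s-s_3)^2\big).\]
Replace the path by $b$ on the component of $\{b>A(m)\}$ that contains $s_3$. Due diligence increases along $b$, being $C^1$-close to $s-\ln n^\flat(m_3)$. At both junctions the slope, and hence $x$, can only jump up. The result is a path, and it is strictly better by Lemma~\ref{lem:field}. This proves \eqref{eq:valley}.

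By the monotonicity of $T$ and $p'/p$, the flat field therefore has $\cE>0$ whenever $s<s_3$ and $m\ge m_3$.

{\bf Step 5: Strict liability below $s_1$.} We first show that
\begin{equation}\label{eq:start}
P(m_l,w)\ge0\quad\text{for all }w\le\ln m_l-s_0 .
\end{equation}
If not, then (F1) and \eqref{eq:W} show that types just above $s_0$ satisfy
\[W(s,x,z)\le W(s,x,\ln m_l-s)<W(s,0,\ln m_l-s)=u_L(r).\]
It is then better to let them launch at once, which Proposition~\ref{pro:IC}(ii) allows.

Suppose that $s_1>s_0$. Compare the path on $[s_0,s_1]$ with the curve that drops vertically from $m(s_0)$ to $m_l$ and then stays at $m_l$. By Step 4 at $s_1$, the flat field has $\cE>0$ between the two. The vertical segment contributes a nonpositive amount to $\int\Omega$. So the path's welfare on $[s_0,s_1]$ is at most $\int pW$ along the flat field at level $m_l$, and strictly less unless $m\equiv m_l$.

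For $s\ge\ln n_l$, this integrand is the welfare under strict liability. For $s<\ln n_l$, the field has $x<0$, so by \eqref{eq:start} and \eqref{eq:W} its $W$ is at most $u_L(r)$. This is again the welfare under strict liability. For types below $s_0$, strict liability is at least as good as immediate launch. Since $v(s_1)=0$, we can apply strict liability to all types below $s_1$ and keep the path above $s_1$. Optimality therefore forces $m\equiv m_l$ on $[s_0,s_1]$.

Whether or not $s_1>s_0$, we now have $m(s_0)=m_l$ and $v(s_0+)\ge0$. It follows that $s_0\le\max\{\us,\ln n_l\}$. Otherwise, we could apply strict liability below $s_0$, where it is strictly better than immediate launch for types above $\ln n_l$.

{\bf Step 6: The tariff is nonincreasing on $[x_1,\bar x]$.} Let $\psi$ be the tariff \eqref{eq:tariff}, which is continuous on $[0,\infty)$. Since $v(s_1+)\ge0$, we have $x_1\le x(s_1+)$. On $[x_1,x(s_1+)]$, $\psi$ equals $\Psi(s_1,\cdot)$ and is strictly decreasing. If $s_1\geq\ln n_l$, then $\psi(x_1)=l$. We have $x_1<\bar x$, since otherwise $v(s_1+)=0$ and $(s_1,s_2)$ is a pool, contrary to (P2). Finally, $v(s_2-)>0$ gives $\psi(x)\ge\Psi(s_2,x)>\psi(\bar x)$ for $x$ just below $\bar x$.

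Suppose that $\psi$ is not nonincreasing. Then there is $x'\geq x_1$ such that the maximum $h$ of $\psi$ on $[x',\bar x]$ exceeds $\psi(x')$. By the previous paragraph, it is attained at some $x_3$ strictly between $x(s_1+)$ and $\bar x$. So $x_3=x(s_3)$ for some $s_3\in(s_1,s_2)$.

The function $\Psi(s_3,\cdot)$ has a local maximum at $x_3$. Hence $v(s_3)=0$, $n(s_3)=n_h$ and $m(s_3)=m_h>m_l$. In particular, $h<l$. Let $x_a$ be the smallest point of $[x_1,x']$ such that $\psi\le h$ on $[x_a,x_3]$. Either $\psi(x_a)=h$, or else $x_a=0$ and $s_0=s_1<\ln n_l$.

We will improve welfare by raising the tariff to $h$ on $[x_a,x_3]$. Let $s_b=x_a+\ln n_h$, which exceeds $s_1$, and define a new curve $(\tilde x,\tilde m)$ as follows.
\begin{itemize}
\item On $[s_b,s_3]$, set $\tilde m=m_h$ and $\tilde x=s-\ln n_h$.
\item Below $s_b$, set $\tilde x=x_a$ and solve \eqref{eq:ode} backward. By (P1) and (P2), $\tilde m$ is strictly increasing there, while $\tilde z$ and $\tilde w$ are strictly decreasing.
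\end{itemize}
By \eqref{eq:Psi}, the penalty along the new curve is constantly $h$. Since $\Psi(s,\tilde x(s))\le\psi(\tilde x(s))\le h$, and $\Psi$ decreases in $m$, we get $m\ge\tilde m$ on $[s_0,s_3]$. The inequality is strict at $s=x'+\ln n_h$. The same argument just above $s_3$ shows that $s_3$ is a local minimum of $m$, so Step 4 applies.

{\em Case 1: $\psi(x_a)=h$.} Let $s_a$ be the first type $s\ge s_1$ with $x(s+)\ge x_a$. Then $\Psi(s_a,x_a)=h$. We have $s_a\le s_b$: otherwise $m(s_a)\ge m_h$ and $e^{s_a-x_a}\ne n_h$, which would give $\Psi(s_a,x_a)<h$. The two curves therefore meet at $s_a$, and substituting the new one on $[s_a,s_3]$ gives a path. By \eqref{eq:Ppos} and (F1), $P>0$ on the new curve at $s_a$.

{\em Case 2: $\psi(x_a)<h$.} Here $\tilde m(s_0)<m(s_0)=m_l$. Let $s_a\in(s_0,s_b)$ satisfy $\tilde m(s_a)=m_l$. Let all types below $s_b$ launch at once, and use the new curve on $[s_b,s_3]$. This gives a path. By \eqref{eq:start}, $P\ge0$ on the new curve at $s_a$.

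In both cases, $P$ stays nonnegative along the new curve after $s_a$, because $\tilde m$ rises and $\tilde w$ falls. Use the flat field at levels $m\ge m_h$. At each level $m\in[\tilde m(s_a),m_h)$, use the width that the new curve has when it crosses that level.

At levels above $m_h$, Step 4 gives $\cE>0$. Now take a point $(s,m)$ above the new curve with $m<m_h$. It lies to the left of the point where the new curve crosses level $m$, so its $a$ is at least as large as at that crossing. Along the new curve, $(1-a)/a=(1-e^{-x_a})/(e^{\tilde z}-1)$ is nondecreasing up to $s_b$. Hence
\[
\frac{m}{1+m}\,\frac{1-a}{a}\le T(s_b,m_h)\le T(s_3,m_h)\le1+\frac{p'(s_3)}{p(s_3)}\le1+\frac{p'(s)}{p(s)} .
\]
Since $P\ge0$, $P_w<0$, $\dot w<0$ and $\hat v>0$, formula \eqref{eq:E} gives $\cE>0$ here as well.

In Case 1, Lemma~\ref{lem:field} shows that the new path is strictly better. In Case 2, apply the lemma on $[s_0,s_3]$, with a lower curve that stays at $m_l$ until $s_a$ and then follows $\tilde m$. On the horizontal segment, the field has $x\le0$ and $\hat v>0$. By \eqref{eq:start}, $\Omega\le p\,u_L(r)\,ds$ there, which is the welfare from immediate launch. Again the new path is strictly better, a contradiction.

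{\bf Step 7: Conclusion.} If $s>s_1$ and $x(s)<\bar x$, then $\Psi(s,\cdot)\le\psi$ with equality at $x(s)$. Step 6 and \eqref{eq:Psi} give $v(s)\ge0$. On a terminal pool, $v>0$ by Step 2 and (P2).

Moreover, $v$ cannot vanish on a subinterval of $(s_1,s_2)$. There we would have $x'=1$ and $m>m_l$, so that small smooth perturbations of the curve would be feasible in both directions. The Euler equation $\cE=0$ would then hold on an interval, contradicting the monotonicity of $T$ and $p'/p$. This proves (i). It also shows that $\psi$ is strictly decreasing on $[x_1,\bar x]$, because the types on a flat piece would have $v=0$.

For (ii), we have $n=n_l$ on $(s_0,s_1)$. At $s_1+$ and at later points of increase, $n>n^*$ by \eqref{eq:Ppos} and (F4). Within pools, $n$ increases.

For (iii), Step 5 shows that any type launching below $x_1$ already pays $l$, so we may set $\psi=l$ there. Now let $x>\bar x$. For $s\le s_2$, \eqref{eq:Psi} gives $\Psi(s,x)\le\Psi(s_2,x)\le\psi(\bar x)$. For $s>s_2$, with $\hat x=\min\{x,w_\pi\}$, it gives $\Psi(s,x)\le\Psi(s,\hat x)\le\Psi(s_2,\hat x)\le\psi(\bar x)$. So we may raise $\psi$ to $\psi(\bar x)$ above $\bar x$.

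It remains to prove the last condition in (iv). Let $s_1=s_0>\us$. If $v(s_0+)=0$, then $s_0=\ln n_l$ and $x(s_0+)=0$, so both sides vanish. If $v(s_0+)>0$, we may move $s_0$ by a small $\varepsilon$ of either sign, extending $x$ by $x(s_0+)$ if needed and starting at $m=m_l$. This changes $z$ by $-\varepsilon v/(1+m)$ to first order. The change in welfare is $\varepsilon[\lambda v/(1+m)-p(W-u_L(r))]+o(\varepsilon)$, so the bracket is zero.
\end{proof}

Intuitively, a discount at one level of due diligence improves the decisions of the types who use it, and worsens those of the types above them. Log-concavity ensures that, along any flat part of the tariff, this trade-off turns in favor of a discount only once.

\section{Reducing Recklessness with a Rebate}\label{sec:rebate}

We now allow any $\beta$, drop log-concavity, and return to the original units of money. The earlier formulas apply with all monetary amounts divided by $\kappa$.

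\begin{definition}
For $C>0$, the {\em rebate tariff} is
\[\psi_C(x)=\min\{l,\ L-\beta+\pi-Ce^{x}\}.\]
\end{definition}

The term $L-\beta+\pi$ is the harm net of the product's external benefit, and $e^x$ is the likelihood ratio in favor of safety. Since $qe^x=r$, the firm's launch payoff under this tariff is
\begin{equation}\label{eq:rebate}
\max\big\{\pi-(l-\pi)q,\ \ \pi+Cr-(L-\beta)q\big\}.
\end{equation}
The second term is the regulator's own launch payoff, with $\pi+Cr$ in place of the benefit of a safe launch. The rebate is paid only after damage, but it acts as a prize for launching a {\em safe} product. It thus makes room under the cap without making a dangerous launch any cheaper.

The {\em loss} of a mechanism is first-best expected welfare minus the mechanism's expected welfare. Taking expectations over types, let
\[
\Gamma(C)=\E\Big[\theta\,\rho\Big(\ln\frac{\beta}{\pi+Cr}\Big)\Big],
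\]
and let $C^*$ minimize $\Gamma$ on $[0,\infty)$. If $\beta=\pi$, then $C^*=0$ and $\Gamma(C^*)=0$.

\begin{theorem}\label{thm:cheap}
Let $\kappa\to0$, with all other primitives fixed.
\begin{itemize}
\item[(i)] The infimum of the loss over admissible mechanisms is $\kappa\,\Gamma(C^*)+o(\kappa)$. In particular, its leading term does not depend on $l$.
\item[(ii)] The rebate tariff with $C=C^*+\sqrt\kappa$ is admissible for small $\kappa$ and has loss $\kappa\,\Gamma(C^*)+o(\kappa)$.
\item[(iii)] Strict liability has loss
\[\kappa\Big[\Gamma(0)+\E[1-\theta]\,\rho\Big(\ln\frac{L-\beta}{l-\pi}\Big)\Big]+o(\kappa).\]
Admissible mechanisms that use a bounded number of launch thresholds have $\liminf \mathrm{loss}/\kappa>\Gamma(C^*)$.
\end{itemize}
\end{theorem}
\begin{proof}
Consider a launch payoff $K_0-K_1q$, with $(K_0,K_1)$ in a compact subset of $(0,\infty)^2$. The tangency conditions \eqref{eq:flat} give
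\[(K_0/\kappa-w)(K_1/\kappa-w)=e^w+e^{-w}-2.\]
Hence $w=O(\ln(1/\kappa))$, and then $e^w$ is of order $\kappa^{-2}$. It follows that, uniformly,
\begin{equation}\label{eq:asym}
\kappa m=K_0+O(\kappa\ln(1/\kappa)),\qquad n/\kappa\to1/K_1 .
\end{equation}
For small $\kappa$, all types therefore lie in $(n^*,m^*)$ and in $(n_l,m_l)$. Lemma~\ref{lem:account}, applied with $m^*$, shows that the loss of a mechanism is $\kappa\int p\,\ell\,ds$, where
\begin{equation}\label{eq:loss}
\ell=a\,D(n,n^*)+(1-a)\,D(m,m^*).
\end{equation}
If $n\to0$ and $\kappa m$ has a positive limit $\mu$, the second term converges to $r\rho(\ln(\beta/\mu))$. If in addition $n/n^*$ has a positive limit $\nu$, the first term converges to $\rho(\ln\nu)$. Together with \eqref{eq:asym}, this gives the formula for strict liability.

{\em The rebate tariff.} Let $(n,m)$ be the optimal odds for the second payoff in \eqref{eq:rebate}. By \eqref{eq:asym} and $C\ge\sqrt\kappa$, we have $m>m_l$ for all types when $\kappa$ is small. So $\kappa D(\cdot,m)$ dominates both payoffs in \eqref{eq:rebate}, and these thresholds are optimal under $\psi_C$. Uniformly over types, $n/n^*\to1$ and $\kappa m\to\pi+C^*r$. Now \eqref{eq:loss} gives (ii).

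{\em The lower bound.} Consider admissible mechanisms along a sequence $\kappa\to0$ for which $\int p\,\ell$ is bounded. Fix a small $\eta>0$. We can choose types $s'$ and $s''$, depending on $\kappa$ and within $\eta$ of the two ends of $S$, at which $\ell$ is bounded.

No type abandons at once, since $r<m_l$. Immediate launch gives $\ell=D(r,n^*)\to\infty$. So $s'$ and $s''$ test, and by monotonicity so do all types between them. For these types $m\ge m_l\to\infty$, and hence $a\to1$. At $s'$ and $s''$, the first term of \eqref{eq:loss} forces $n$ to be of order $\kappa$. The second term then forces $m$ to be of order $1/\kappa$.

Since $x$ is monotone, $n$ is of order $\kappa$ on all of $[s',s'']$. There, $\kappa A(n)\to0$ and $k\to0$ uniformly. By \eqref{eq:v} and \eqref{eq:ode}, the function $\bar A=\kappa A(m)$ satisfies
\[\bar A'=\frac{\bar A-\pi-\kappa A(n)}{1-k},\]
and its initial value is bounded. Along a subsequence, $\bar A$ converges uniformly on $[\us+\eta,\bar s-\eta]$ to a solution $\pi+Cr$ of $\bar A'=\bar A-\pi$. The function $\kappa m$ has the same limit. Since $\kappa m\ge\kappa m_l\to\pi$, we have $C\ge0$.

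The second term of \eqref{eq:loss} therefore contributes in the limit at least
\[\min_{C\ge0}\int_{\us+\eta}^{\bar s-\eta}p\,r\,\rho\Big(\ln\frac{\beta}{\pi+Cr}\Big)\,ds .\]
These integrals increase as $\eta$ falls, converge locally uniformly in $C$, and tend to infinity with $C$. So the minimum converges to $\Gamma(C^*)$ as $\eta\to0$. This proves (i).

Finally, the first term of \eqref{eq:loss} is at least $(1-o(1))\,\rho(s-x(s)-\ln n^*)$. If $x$ takes a bounded number of values, the integral of this term is bounded away from zero. This completes (iii).
\end{proof}

Under strict liability, the loss from reckless launches grows almost linearly in the ratio $(L-\beta)/(l-\pi)$. The rebate removes this term entirely. What remains is the loss from inefficient abandonment when private and social benefits differ.

\section{Rebates with General Information Acquisition}

Formula \eqref{eq:rebate} uses only Bayes' rule. We now let the firm choose from an arbitrary, privately known set of {\em plans}. A plan produces a record, a decision, and a nonnegative cost with finite expectation in each state. The laws of the record in the two states are mutually absolutely continuous. After damage, the regulator observes the likelihood ratio $e^x$ of the record.

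Call a plan {\em repeatable} if the firm can, on any chosen set of final records of any plan, run a fresh copy of it and adopt that copy's decision. The copy is independent of the earlier record given $y$, and has the same cost distribution as the original. Any plan based on i.i.d.\ sampling at a constant unit cost is repeatable.

For a repeatable plan, let $\alpha_y$ be its probability of a wrong decision in state $y$, and $c_y$ its expected cost in that state. Set
\[\epsilon_0=\pi\alpha_0+c_0,\qquad \epsilon_1=(L-\beta)\alpha_1+c_1 .\]

\begin{theorem}\label{thm:general}
Suppose that the firm has a repeatable plan with $\epsilon_0<Cr(1-\alpha_0)$ and $\epsilon_1\le l-\pi$. Then every best reply to $\psi_C$ maximizes
\begin{equation}\label{eq:aligned}
\text{expected welfare}+(1-\theta)(\pi+Cr-\beta)\Pr(d=1\mid y=0)
\end{equation}
over all plans, and its expected rebate is at most $\theta C$.
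\end{theorem}
\begin{proof}
By \eqref{eq:rebate}, the firm's expected payoff from any plan is at least \eqref{eq:aligned}. Equality holds if the plan never launches where the first term of \eqref{eq:rebate} is strictly larger than the second.

Suppose that a best reply launches at such records with positive probability. At one of them, with odds $q$, it obtains $\pi-(l-\pi)q$. Running the repeatable plan instead yields at least
\[(1-\alpha_0)(\pi+Cr)-c_0-q\,\epsilon_1=\pi+[Cr(1-\alpha_0)-\epsilon_0]-q\,\epsilon_1,\]
which is strictly larger. This is a contradiction.

The payoff of a best reply thus equals its value of \eqref{eq:aligned}. It is at least the payoff of any other plan, and hence at least that plan's value of \eqref{eq:aligned}. Finally, the expected rebate is $\theta C\,\E_1[d\,e^x]=\theta C\Pr(d=1\mid y=0)$.
\end{proof}

Let $\beta=\pi$. Define the {\em cost of uncertainty} as the welfare $(1-\theta)\pi$ under free, perfect information, minus first-best welfare.

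\begin{corollary}
Let $\beta=\pi$, and fix $\eta>0$ and $0<\Delta<\eta\min\{l-\pi,\pi/2\}$. Set $C=2\Delta/\eta$. Consider any firm with $\theta\in[\eta,1-\eta]$ that has a repeatable first-best plan and whose cost of uncertainty is at most $\Delta$. Every best reply of this firm to $\psi_C$ has a loss of at most
\[\frac{2\Delta^2}{\pi\eta^2}.\]
\end{corollary}
\begin{proof}
For the first-best plan, $(1-\theta)\epsilon_0+\theta\epsilon_1\le\Delta$. Hence $\epsilon_1\le\Delta/\eta<l-\pi$ and $\alpha_0\le\Delta/(\pi\eta)<1/2$. Also,
\[Cr(1-\alpha_0)>Cr/2\ge\Delta/(1-\theta)\ge\epsilon_0.\]
So Theorem~\ref{thm:general} applies. Comparing \eqref{eq:aligned} for a best reply and for the first-best plan shows that the loss is at most $\theta C\alpha_0\le2\Delta^2/(\pi\eta^2)$.
\end{proof}

The benchmark here is the first best, so no richer mechanism can improve on the rebate tariff by more than this amount. In the Brownian model, $\Delta$ is of order $\kappa\ln(1/\kappa)$. The loss is then $O(\kappa^2\ln^2(1/\kappa))$, compared with a loss of order $\kappa$ under strict liability. Besides the payoff parameters, the regulator needs only bounds on the firm's prior and on its cost of uncertainty.

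\end{document}
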